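\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks[3]

\begin{document}

\title{Resonances at Rational Points and Large Values of\\ Exponential Sums Related to Maass Forms for $\mathrm{SL}(n,\mathbb Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove a uniform resonance formula, valid near every rational point, for linear exponential sums weighted by the Fourier coefficients of a Maass form for $\mathrm{SL}(n,\mathbb Z)$. It follows that for $n\geqslant3$ and every large $M$, the sum of length $M$ exceeds $M^{1/2+\log(n-1)/(n\log\log M)}$ at some frequency. Thus the square-root bound known for $\mathrm{GL}(2)$ fails in every higher rank, by more than any power of $\log M$. For smooth sums on the major arcs we prove a matching upper bound. We also gain a power of $M$ in the $\Omega$-result for short sums of the coefficients.
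\end{abstract}

\section{Introduction}

\subsection{Linear exponential sums related to cusp forms}

A basic test of the randomness of the Fourier coefficients of a cusp form is the size of the linear sums
\begin{equation}\label{linear}
\sum_{M\leqslant m\leqslant M+\Delta}A(m)\,e(m\alpha),\qquad 1\leqslant\Delta\leqslant M,\quad\alpha\in\mathbb R.
\end{equation}
Here $A(m)=A(m,1,\ldots,1)$ are the coefficients of a Hecke--Maass cusp form $\psi$ for $\mathrm{SL}(n,\mathbb Z)$, $n\geqslant2$, with $A(1)=1$. We also write $\widetilde A(m)=A(1,\ldots,1,m)$.

For $n=2$ the long sums are $O(M^{1/2})$ uniformly in $\alpha$. This sharp form of Wilton's estimate is due to Jutila \cite{Jutila} for holomorphic forms and to J\"a\"asaari and Vesalainen \cite{JV} for Maass forms. In higher rank the bound $O(M^{1/2+\varepsilon})$ is a folklore conjecture. It is recorded by Miller \cite{Miller}, who proved $O(M^{3/4+\varepsilon})$ for $n=3$.

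In the opposite direction, Ernvall-Hyt\"onen, J\"a\"asaari and Vesalainen \cite[Theorem 1]{EJV} evaluated the smoothed form of \eqref{linear} at $\alpha=d^{1/n}M^{1/n-1}$, for fixed $d$ and $\Delta\gg M^{1-1/n+\varepsilon}$. This resonance shows that \eqref{linear} is $\Omega(\Delta M^{1/(2n)-1/2})$ up to $\Delta=M^{1-1/(2n)}$, and $\Omega(M^{1/2})$ from there on. They deduced in \cite[Theorem 5]{EJV} that
\begin{equation}\label{old}
\sum_{M\leqslant m\leqslant M+\Delta}A(m)=\Omega(\Delta M^{1/(2n)-1/2})
\end{equation}
for $\Delta=o(M^{1/2-\vartheta-\varepsilon})$, where $\vartheta$ is an exponent towards the Ramanujan conjecture.

Resonances with non-linear phases were studied by Ren and Ye \cite{RY}. For $n=3$, J\"a\"asaari \cite{J3} obtained $\Omega$-results and mean square lower bounds for sums with rational twists of small prime denominator, including sums over short segments. As far as we know, it has remained open for every $n\geqslant3$ whether \eqref{linear} is always $O(M^{1/2})$.

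\subsection{What is proved in this paper}

We show that resonances occur next to every fraction $a/q$, and that their strength is governed by the normalised hyper-Kloosterman sum
\[
\Kl(b;q)=q^{1-n/2}\sum_{\substack{x_1,\ldots,x_{n-1}\bmod q\\ x_1\cdots x_{n-1}\equiv b}}e\!\left(\frac{x_1+\dots+x_{n-1}}q\right),\qquad(b,q)=1.
\]
For $n=2$ this has modulus one. For $n\geqslant3$ it can be large when $q$ has many prime factors.

We call $w\in C_{\mathrm c}^\infty(\mathbb R_+)$ \emph{adapted} to $[M,M+\Delta]$ if it is supported there and $w^{(\nu)}\ll_\nu\Delta^{-\nu}$ for all $\nu\geqslant0$. Put
\[
S_w(\alpha)=\sum_mA(m)\,w(m)\,e(m\alpha),\qquad
\mathcal D(q)=\prod_{p\mid q}\bigl(n-1+C_0\,p^{-\delta}\bigr),
\]
where $\delta=1/(n^2+1)$ and $C_0$ is a large constant depending only on $n$.

\begin{theorem}\label{resonance}
Let $d,q\in\mathbb Z_+$ and $a\in\mathbb Z$ with $(ad,q)=1$. Suppose that
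\[
Z:=\frac{\Delta}{q\,(dM)^{1-1/n}}\geqslant1\qquad\text{and}\qquad\Delta\leqslant\frac M{4nd}.
\]
Let $w$ be adapted to $[M,M+\Delta]$, let $X\in[M,M+\Delta]$, and put $\beta=d^{1/n}X^{1/n-1}/q$. Then, for every $N\in\mathbb Z_+$, and uniformly in $a$, $q$, $d$ and $X$,
\begin{align*}
S_w\Bigl(\frac aq+\beta\Bigr)={}&\frac{\widetilde A(d)\,\Kl(-\overline ad;q)}{d^{1/2-1/(2n)}\sqrt q}\sum_{j=0}^{N-1}\frac{c_j\,q^j}{d^{j/n}}\\
&\quad\cdot\int\limits_M^{M+\Delta}w(x)\,e\!\left(\beta x-\frac{n\,(dx)^{1/n}}q\right)x^{1/(2n)-1/2-j/n}\dd x\\
&+O_N\bigl(\mathcal D(q)\,q^{-1/2}\,d^{1/(2n)}\,\Delta\,M^{1/(2n)-1/2}\,Z^{-N}\bigr).
\end{align*}
The constants $c_j$ depend only on $\psi$ and $j$, and $c_0=e((1-n)/8)/\sqrt n$.
\end{theorem}

Theorem 1 of \cite{EJV} corresponds to $q=1$, $X=M$, fixed $d$ and $Z\gg M^\varepsilon$. Even in that case the present formula is non-trivial as soon as $\Delta/M^{1-1/n}\to\infty$. The upper bound on $\Delta$ keeps the other dual terms from becoming stationary, and such a bound is also implicit in \cite{EJV}. The unimodular factor in $c_0$ appears as $e((n+3)/8)$ in the arXiv version of \cite{EJV}. Our value agrees with the classical formula for $n=2$ and with \cite[Section 5]{Jshort}.

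To describe the largest of these resonances, put
\[
R=\bigl(\Delta/M^{1-1/(2n)}\bigr)^2,
\]
and let $k$ be the largest integer such that the product $p_1\cdots p_k$ of the first $k$ primes is at most $R$. By the prime number theorem,
\begin{equation}\label{pnt}
k=\frac{\log R}{\log\log R}+(1+o(1))\frac{\log R}{(\log\log R)^2}\qquad(R\to\infty).
\end{equation}
The major arcs $\mathfrak M$ consist of the numbers $a/q+\beta$ with $(a,q)=1$, $1\leqslant q\leqslant\Delta M^{1/n-1}$ and $|\beta|\leqslant M^{1/n-1}/q$.

\begin{theorem}\label{major}
Let $n\geqslant3$ and $\Delta\leqslant M/(4n)$, and let $w$ be adapted to $[M,M+\Delta]$ with $\max|w|=1$. If $R$ is sufficiently large, then
\[
\max_{\alpha\in\mathfrak M}|S_w(\alpha)|=M^{1/2}\,(n-1)^{k+O(k^{1-\delta})}.
\]
\end{theorem}

The lower bound survives the removal of the weight, for each individual $M$ and $\Delta$.

\begin{corollary}\label{unweighted}
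Let $n\geqslant3$. If $\Delta\leqslant M$ and $R$ is sufficiently large, then
\[
\max_{\alpha\in\mathbb R}\,\Bigl|\sum_{M\leqslant m\leqslant M+\Delta}A(m)\,e(m\alpha)\Bigr|>M^{1/2}\,(n-1)^{\log R/\log\log R}.
\]
Also, for every sufficiently large $M$ there is $\alpha\in\mathbb R$ such that
\begin{equation}\label{large}
\Bigl|\sum_{m\leqslant M}A(m)\,e(m\alpha)\Bigr|>M^{1/2}\exp\!\left(\frac{\log(n-1)}n\cdot\frac{\log M}{\log\log M}\right).
\end{equation}
\end{corollary}

So the bound $\Omega(M^{1/2})$ of \cite{EJV} improves by an unbounded factor whenever $\Delta/M^{1-1/(2n)}\to\infty$. Moreover, the factor $M^\varepsilon$ in the folklore conjecture cannot be replaced by any power of $\log M$. This remains so if the implied constant may depend on $\alpha$.

\begin{theorem}\label{fixed}
Let $n\geqslant3$. The numbers $\alpha$ for which \eqref{large} holds for infinitely many integers $M$ form a dense $G_\delta$ subset of $\mathbb R$.
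\end{theorem}

Finally, we improve \eqref{old} by using many resonances at once.

\begin{theorem}\label{omega}
Let $n\geqslant2$. There is $c>0$ such that, for $1\leqslant\Delta\leqslant c\,M^{1-1/n}$,
\[
\frac1M\int\limits_M^{2M}\Bigl|\sum_{x\leqslant m\leqslant x+\Delta}A(m)\Bigr|^2\dd x\gg\min\bigl(\Delta,\ \Delta^2M^{1/(n-1)-1}\bigr).
\]
\end{theorem}

This replaces $1/(2n)$ in \eqref{old} by $1/(2n-2)$ for all $\Delta\leqslant M^{1-1/(n-1)}$. For $M^{1-1/(n-1)}\leqslant\Delta\leqslant cM^{1-1/n}$ it gives the expected $\Omega(\sqrt\Delta)$. For $n=2$ compare Ivi\'c \cite{Ivic}, and for $n=3$ compare \cite{J3}. For general $n$, J\"a\"asaari \cite{Jshort} evaluated a closely related mean square, assuming the Lindel\"of hypothesis and $\vartheta<1/2-1/n$. All our results are unconditional.

Two questions are left open. We do not know whether the upper bound of Theorem \ref{major} holds for all real $\alpha$; for long sums this would be a precise, smoothed form of the folklore conjecture. Nor do we reach $\Omega(\sqrt\Delta)$ when $\Delta=o(M^{1-1/(n-1)})$.

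\section{Notation}

We use $\ll$, $\gg$, $\asymp$, $O$ and $o$ in their standard meanings, and $f=\Omega(g)$ is the negation of $f=o(g)$. Implied constants, and the meaning of ``sufficiently large'', may depend on $\psi$ and on the constants in the derivative bounds for a weight. They never depend on $a$, $q$ or $d$. The letter $C$ stands for a positive constant of this kind, which may change between occurrences.

We put $e(x)=e^{2\pi ix}$, $\langle x\rangle=(1+x^2)^{1/2}$ and $s=\sigma+it$, and $\int_{(\sigma)}$ is taken upwards along a vertical line. The Mellin transform of $f$ is $\widetilde f(s)=\int_0^\infty f(x)\,x^{s-1}\dd x$. The letter $p$ denotes a prime, and $\overline a$ is the inverse of $a$ to the relevant modulus. The Gauss sum of a Dirichlet character $\chi$ is $\tau(\chi)$, and $\sum^*$ runs over primitive characters.

\section{Basic properties of the twisted Godement--Jacquet $L$-functions}

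The function $A(m)$ is multiplicative, $\widetilde A(m)=\overline{A(m)}$, and
\[
\sum_{\nu\geqslant0}A(p^\nu)\,Y^\nu=\frac1{Q_p(Y)},\qquad Q_p(Y)=\prod_{\ell=1}^n(1-\alpha_{p,\ell}Y),\qquad\prod_{\ell=1}^n\alpha_{p,\ell}=1.
\]
Luo, Rudnick and Sarnak \cite{LRS} proved that $|\alpha_{p,\ell}|\leqslant p^{1/2-\delta}$. Hence
\begin{equation}\label{lrs}
A(m)\ll_n m^{1/2}\qquad\text{and}\qquad\sum_{\nu\geqslant1}|A(p^\nu)|\,p^{-\nu/2}\ll_n p^{-\delta}.
\end{equation}
For Theorem \ref{omega} only, we also need the Rankin--Selberg asymptotic
\begin{equation}\label{rs}
\sum_{m\leqslant x}|A(m)|^2\sim C_\psi\,x,\qquad C_\psi>0.
\end{equation}
This is \cite[Theorem 6]{Jshort}. The Euler product occurring there converges unconditionally by the work of Jiang \cite{Jiang}; see \cite[Section 4.1]{Jsigns}.

Let $\chi$ be primitive modulo $r\geqslant1$. Put $L(s,\chi)=\sum_mA(m)\chi(m)m^{-s}$, and define $\widetilde L$ in the same way using $\widetilde A$. Let $\eta(\chi)$ be $0$ if $\chi$ and $\psi$ have the same parity and $1$ otherwise (for odd $n$ every form is even). By Godement and Jacquet \cite{GJ}, $L(s,\chi)$ is entire, grows polynomially in vertical strips, and satisfies
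\begin{equation}\label{fe}
L(s,\chi)=\tau(\chi)^n\,r^{-ns}\,\gamma_{\eta(\chi)}(s)\,\widetilde L(1-s,\overline\chi),
\end{equation}
where
\[
\gamma_\eta(s)=i^{-n\eta}\,\pi^{n(s-1/2)}\prod_{\ell=1}^n\frac{\Gamma\bigl((1-s+\eta+\lambda_\ell)/2\bigr)}{\Gamma\bigl((s+\eta-\lambda_\ell)/2\bigr)}.
\]
The parameters of $\psi$ satisfy $\sum_\ell\lambda_\ell=0$ and $|\Re\lambda_\ell|\leqslant1/2$, so $\gamma_\eta$ is holomorphic for $\sigma<1/2$. With $H_\pm(z)=(2\pi)^{-z}\,\Gamma(z)\,e(\pm z/4)$, the reflection and duplication formulas give
\begin{equation}\label{gamma}
\gamma_\eta(s)=\prod_{\ell=1}^n\bigl(H_-(1-s+\lambda_\ell)+(-1)^\eta H_+(1-s+\lambda_\ell)\bigr).
\end{equation}

\section{Auxiliary results}

We begin with three standard facts about exponential integrals. The first follows from repeated integration by parts. The second follows from \cite[Lemma 4.4]{Titchmarsh} by partial integration, and the third is a case of \cite[Theorem 7.7.5]{Hormander}.

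\begin{lemma}\label{integrals}
Let $g$ be smooth and supported in an interval $J$ of length $U$, with $g^{(\nu)}\ll_\nu G\,U^{-\nu}$ for $\nu\geqslant0$. Let $\theta$ be smooth and real-valued.
\begin{enumerate}
\item[(i)] If $|\theta'|\gg F$ and $\theta^{(\nu)}\ll_\nu F\,U^{1-\nu}$ on $J$ for $\nu\geqslant2$, then $\int g\,e(\theta)\ll_KG\,U\,(FU)^{-K}$ for every $K\in\mathbb Z_+$.
\item[(ii)] If $|\theta''|\gg F$ on $J$, then $\int g\,e(\theta)\ll G\,F^{-1/2}$.
\item[(iii)] Suppose that $J=[-1,1]$, that $\theta(0)=\theta'(0)=0$, and that $\theta''\asymp1$ and $\theta^{(\nu)}\ll_\nu1$ on $[-2,2]$. Then, for $\Lambda\geqslant1$,
\[\Bigl|\int g\,e(\Lambda\theta)\Bigr|=|g(0)|\,(\Lambda\,\theta''(0))^{-1/2}+O(G/\Lambda).\]
\end{enumerate}
\end{lemma}

To separate frequencies, let $d,h\in\mathbb Z_+$ and let $\xi$ be real with $|\xi-d|\leqslant1/2$. We have $\max(h,d)\ll d\,\langle h-d\rangle$, and
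\begin{equation}\label{spacing}
|\xi^{1/n}\pm h^{1/n}|\gg\langle h-d\rangle\max(h,d)^{1/n-1}\gg d^{1/n-1}\langle h-d\rangle^{1/n},
\end{equation}
unless $h=d$ and the sign is minus. For the minus sign this follows from the mean value theorem, and for the plus sign from $\langle h-d\rangle\leqslant\max(h,d)$.

Next we consider hyper-Kloosterman sums. By orthogonality,
\begin{equation}\label{klchar}
\Kl(b;r)=\frac{r^{1-n/2}}{\varphi(r)}\sum_{\chi\bmod r}\tau(\chi)^{n-1}\,\overline\chi(b).
\end{equation}
Let $\Kl^*(b;r)$ be the same expression with $\chi$ restricted to primitive characters. The factorisation of Gauss sums gives
\begin{equation}\label{crt}
\Kl(b;r)=\prod_{p^j\|r}\Kl\Bigl(b\,\overline{(r/p^j)}^{\,n-1};p^j\Bigr),
\end{equation}
and likewise for $\Kl^*$.

\begin{lemma}\label{klupper}
For $(b,r)=1$ we have $|\Kl^*(b;r)|\leqslant\prod_{p\mid r}(n-1+C/p)$, with $C$ depending only on $n$.
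\end{lemma}

\begin{proof}
We may take $r=p^j$. Then $|\Kl(b;p^j)|\leqslant n-1$ if $p\nmid2(n-1)$, and $\Kl(b;p^j)\ll_n1$ for all $p$. This is trivial for $n=2$. Otherwise it is Deligne's bound \cite{Deligne} for $j=1$ and follows from the main theorem of \cite{CLZ} for $j\geqslant2$. If $j\geqslant2$, imprimitive characters have vanishing Gauss sums, so $\Kl^*=\Kl$. If $j=1$, the principal character contributes at most $1/(p-1)$ to \eqref{klchar}.
\end{proof}

Deligne's bound is nearly attained, as a consequence of Katz's equidistribution theorem. We need this in a quantitative form.

\begin{lemma}\label{kllower}
Let $n\geqslant3$. For every prime $p$, none of the sums $\Kl(b;p)$ with $p\nmid b$ vanishes, and
\[\max_{p\nmid b}|\Kl(b;p)|\geqslant(n-1)\exp(-C\,p^{-\delta}).\]
\end{lemma}

\begin{proof}
The number $p^{n/2-1}\Kl(b;p)$ is a sum of $(p-1)^{n-2}$ roots of unity of order dividing $p$. It is therefore congruent to $\pm1$ modulo $1-e(1/p)$, and so is non-zero. For the second claim we may now assume that $p$ is large.

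Let $G=\mathrm{SU}(n-1)$ if $n$ is even and $G=\mathrm{USp}(n-1)$ if $n$ is odd. Katz \cite[Chapters 11 and 13]{Katz} proved that for odd $p$ there are $g_b\in G$ such that $|\Kl(b;p)|=|\mathrm{tr}\,g_b|$ and
\[\Bigl|\sum_{b=1}^{p-1}\xi(g_b)\Bigr|\leqslant\xi(1)\sqrt p\]
for every non-trivial irreducible character $\xi$ of $G$.

Put $\nu=\lceil p^{1/n^2}\rceil$. The function $|\mathrm{tr}|^{2\nu}$ is the character of a representation of dimension $(n-1)^{2\nu}$. It is at least $(n-1)^{2\nu}/4$ at every element whose eigenangles are all at most $\nu^{-1/2}$ in absolute value. These elements have Haar measure $\gg\nu^{-(\dim G)/2}$. Decomposing the character into irreducibles, we obtain
\[
\frac1{p-1}\sum_{b=1}^{p-1}|\Kl(b;p)|^{2\nu}\geqslant(n-1)^{2\nu}\bigl(C^{-1}\nu^{-(\dim G)/2}-2p^{-1/2}\bigr).
\]
As $\dim G<n^2$, the right-hand side exceeds $(n-1)^{2\nu}/p$ for large $p$. The claim follows because $(\log p)/\nu\ll p^{-\delta}$.
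\end{proof}

\section{Voronoi summation with rational twists}

For $f\in C_{\mathrm c}^\infty(\mathbb R_+)$, $\eta\in\{0,1\}$ and $y>0$, define
\[
\Phi_\eta(y)=\frac1{2\pi i}\int\limits_{(-1)}\widetilde f(s)\,\gamma_\eta(s)\,y^{s-1/2}\dd s.
\]
The twisted Voronoi formula is due to Miller and Schmid \cite{MS}; see also Goldfeld and Li \cite{GL}. We need a bound for all its dual terms which loses no constant factor per prime divisor of $q$. We therefore derive a suitable version from \eqref{fe}, in the spirit of \cite{GL} and of K\i ral and Zhou \cite{KZ}.

\begin{theorem}\label{voronoi}
Let $(a,q)=1$. There are numbers $B_\eta(h)\ll\mathcal D(q)$, independent of $f$, such that
\[
\sum_{m=1}^\infty A(m)\,e\Bigl(\frac{am}q\Bigr)f(m)=\sum_{\eta=0}^1\sum_{h=1}^\infty B_\eta(h)\,\Phi_\eta\Bigl(\frac h{q^n}\Bigr).
\]
When $(h,q)=1$, they satisfy
\begin{equation}\label{dual}
B_0(h)+B_1(h)=\widetilde A(h)\,h^{-1/2}\,\Kl(-\overline ah;q).
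\end{equation}
When $q=1$, one of $B_0$ and $B_1$ vanishes identically.
\end{theorem}

\begin{proof}
For $r\mid q$ write $q=rgu$, where $u$ is the largest divisor of $q$ coprime to $r$. Every prime factor of $g$ then divides $r$. Put $\rho_u(m)=\prod_{p^j\|u}\rho_{p^j}(m)$, where $\rho_{p^j}(m)$ is $1$ if $p^j\mid m$, is $-1/(p-1)$ if $p^{j-1}\|m$, and is $0$ otherwise. We claim that
\begin{equation}\label{expand}
e\Bigl(\frac{am}q\Bigr)=\sum_{r\mid q}\mathbf 1_{g\mid m}\,\frac{\rho_u(m)}{\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\tau(\overline\chi)\,\chi(a\,\overline u\,m/g).
\end{equation}
For $q=p^j$ this is the usual expansion in characters modulo $q/(q,m)$. Indeed, imprimitive characters modulo $p^\nu$ have zero Gauss sum when $\nu\geqslant2$, and the principal characters modulo $1$ and $p$ give the term $r=1$. The general case follows from the Chinese remainder theorem and the formula $\tau(\overline\chi)=\prod_{p^\nu\|r}\overline\chi_p(r/p^\nu)\,\tau(\overline\chi_p)$ for $\chi=\prod_p\chi_p$.

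Comparing Euler products for $\sigma>1$, we have
\[
\sum_m\frac{A(m)\,\chi(m)\,\rho_u(m)}{m^s}=L(s,\chi)\prod_{p^j\|u}P_{p^j}\bigl(\chi(p)\,p^{-s}\bigr),
\]
where
\begin{align*}
P_{p^j}(Y)&=Q_p(Y)\Bigl(\sum_{\nu\geqslant j}A(p^\nu)Y^\nu-\frac{A(p^{j-1})}{p-1}Y^{j-1}\Bigr)\\
&=1-Q_p(Y)\Bigl(\sum_{0\leqslant\nu<j}A(p^\nu)Y^\nu+\frac{A(p^{j-1})}{p-1}Y^{j-1}\Bigr).
\end{align*}
By the second expression, $P_{p^j}$ is a polynomial of degree at most $n+j-1$, which is less than $nj$ if $j\geqslant2$. For $j=1$ the coefficient of $Y^n$ is $(-1)^{n-1}p/(p-1)$. So the product over $p^j\|u$ has the form $\sum_{\ell\mid u^n}b_u(\ell)\,\chi(\ell)\,\ell^{-s}$, with
\begin{equation}\label{bu}
b_u(u^n)=\mu(u)^{n-1}\frac u{\varphi(u)},\qquad\sum_{\ell\mid u^n}\frac{|b_u(\ell)|}{\sqrt\ell}\leqslant\prod_{p\mid u}C\,p^{-\delta}.
\end{equation}
The inequality comes from the first expression for $P_{p^j}$, from \eqref{lrs}, and from $|\alpha_{p,\ell}|\leqslant p^{1/2}$.

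If $(m,r)=1$, then $A(gm)\rho_u(gm)=A(g)A(m)\rho_u(m)$. Thus \eqref{expand} yields
\[
\sum_m\frac{A(m)\,e(am/q)}{m^s}=\sum_{r\mid q}\sum_{\ell\mid u^n}\frac{A(g)\,b_u(\ell)}{(g\ell)^s\,\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\tau(\overline\chi)\,\chi(a\overline u\ell)\,L(s,\chi).
\]
We integrate this against $\widetilde f(s)/(2\pi i)$ on $\sigma=2$, move the line to $\sigma=-1$, apply \eqref{fe} and expand $\widetilde L$. Since $\tau(\chi)\tau(\overline\chi)=\chi(-1)\,r$, the sum in the theorem equals
\begin{multline*}
\sum_{r\mid q}\sum_{\ell\mid u^n}\sum_{v=1}^\infty\frac{A(g)\,b_u(\ell)\,\widetilde A(v)}{\sqrt{g\ell v}}\\
\cdot\frac{r^{1-n/2}}{\varphi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\tau(\chi)^{n-1}\chi(-a\overline u\ell)\,\overline\chi(v)\,\Phi_{\eta(\chi)}\Bigl(\frac v{g\ell r^n}\Bigr).
\end{multline*}
The argument of $\Phi$ is $h/q^n$, where $h=v\,g^{n-1}u^n/\ell$ is an integer. We define $B_\eta(h)$ by collecting the terms with given $h$ and $\eta$. The assertion about $q=1$ is then clear.

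For given $h$, $r$ and $\ell$ there is at most one $v$, and $\widetilde A(v)/\sqrt v\ll1$. The normalised sum over the characters of one parity is either zero or of the form $\frac12(\Kl^*(b;r)\pm\Kl^*(-b;r))$. Hence Lemma \ref{klupper}, \eqref{bu} and \eqref{lrs} give
\[
B_\eta(h)\ll\prod_{p^j\|q}\Bigl(C\,p^{-\delta}+\Bigl(n-1+\frac Cp\Bigr)\sum_{\nu=0}^{j-1}\frac{|A(p^\nu)|}{p^{\nu/2}}\Bigr)\leqslant\mathcal D(q),
\]
provided that $C_0$ is large enough.

If $(h,q)=1$, then necessarily $g=1$, $\ell=u^n$ and $v=h$. By \eqref{bu},
\[
B_0(h)+B_1(h)=\frac{\widetilde A(h)}{\sqrt h}\,\frac{q^{1-n/2}}{\varphi(q)}\sum_{\substack{ru=q\\(r,u)=1}}\ \sideset{}{^*}\sum_{\chi\bmod r}\bigl(\mu(u)\chi(u)\tau(\chi)\bigr)^{n-1}\,\overline\chi(-\overline ah).
\]
The character modulo $q$ induced by $\chi$ has Gauss sum $\mu(q/r)\chi(q/r)\tau(\chi)$. So \eqref{dual} follows from \eqref{klchar}.
\end{proof}

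Expansions of the following kind are known; see \cite[Theorem 10]{EJV}, \cite{RY} and \cite[Section 4]{Miller}. We include the short argument because we need both parities and the leading constant.

\begin{theorem}\label{asymptotics}
There are constants $c_j$ and $c_j'$, with $c_0=e((1-n)/8)/\sqrt n$, such that the following holds. If $K\in\mathbb Z_+$ and $xy\geqslant1$ on the support of $f$, then
\[
\Phi_\eta(y)=y^{1/(2n)}\int\limits_0^\infty f(x)\,x^{1/(2n)-1/2}\,\mathcal K_\eta\bigl((xy)^{1/n}\bigr)\dd x,
\]
where
\[
\mathcal K_\eta(u)=\sum_{j=0}^Ku^{-j}\bigl(c_j\,e(-nu)+(-1)^{n\eta}\,c_j'\,e(nu)\bigr)+O_K(u^{-K}).
\]
\end{theorem}

\begin{proof}
Let $s$ lie in a fixed vertical strip, with $|t|$ large, and put $z_j=n(1/2-s)+1/2-j$. One of the two functions $H_\pm(1-s+\lambda_\ell)$ is exponentially small, and which one depends only on the sign of $t$. So the mixed terms in the expansion of \eqref{gamma} are $O(e^{-|t|})$.

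Since $\sum_\ell\lambda_\ell=0$, Gauss's multiplication formula and Stirling's series show that
\[
\frac{\prod_\ell\Gamma(1-s+\lambda_\ell)}{(2\pi)^{(n-1)/2}\,n^{1/2-z_0}\,\Gamma(z_0)}
\]
has an asymptotic expansion in powers of $1/z_0$ with constant term $1$. We rearrange it in terms of the quotients $\Gamma(z_j)/\Gamma(z_0)=1/((z_0-1)\cdots(z_0-j))$. Using $n(1-s)=z_0+(n-1)/2$, we get
\[
\gamma_\eta(s)=\sum_{j=0}^Kn^{1-z_j}\bigl(c_j\,H_-(z_j)+(-1)^{n\eta}c_j'\,H_+(z_j)\bigr)+E(s),
\]
with the stated $c_0$ and with $E(s)\ll|t|^{n(1/2-\sigma)-K-1}$.

Move the integral defining $\Phi_\eta$ to the line $n(1/2-\sigma)=K-1/4$. No pole of $\gamma_\eta$ is crossed. On this line $\Re z_j\geqslant1/4$, so $E$ is continuous there and $E(s)\ll\langle t\rangle^{-5/4}$. By Fubini's theorem, $E$ contributes $O(u^{-K-1/4})$ to $\mathcal K_\eta(u)$.

The other terms are evaluated by
\begin{multline*}
\frac1{2\pi i}\int\limits_{(\sigma)}\widetilde f(s)\,n^{1-z_j}H_\pm(z_j)\,y^{s-1/2}\dd s\\
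=\int\limits_0^\infty f(x)\,x^{-1/2}(xy)^{(1/2-j)/n}\,e\bigl(\pm n(xy)^{1/n}\bigr)\dd x.
\end{multline*}
To see this, take $v=2\pi n(xy)^{1/n}e^{\mp i\omega}$, with $0<\omega<\pi/2$, in the formula $e^{-v}=\frac1{2\pi i}\int_{(\Re z_j)}\Gamma(z)v^{-z}\dd z$. Integrate against $f(x)x^{-1/2}(xy)^{(1/2-j)/n}$ and let $\omega\to\pi/2$. The rapid decay of $\widetilde f$ justifies the limit.
\end{proof}

\section{Proofs of the resonance results}

\begin{proof}[Proof of Theorem \ref{resonance}]
Apply Theorem \ref{voronoi} to $f(x)=w(x)\,e(\beta x)$. For $y=h/q^n$ and $x\geqslant M$ we have $(xy)^{1/n}\geqslant Z\,h^{1/n}\geqslant1$, so Theorem \ref{asymptotics} applies. Take $K=N+2n$, and put $V=\mathcal D(q)\,q^{-1/2}\Delta M^{1/(2n)-1/2}$. The $O$-terms of the kernels contribute
\[
\ll V\sum_hh^{1/(2n)}\,(Z\,h^{1/n})^{-K}\ll V\,Z^{-N}.
\]

The remaining integrals have the phases $\theta(x)=\beta x\pm n(hx)^{1/n}/q$. The $\nu$th derivatives of their amplitudes $w(x)\,x^{1/(2n)-1/2}(xy)^{-j/n}$ are $\ll M^{1/(2n)-1/2}\Delta^{-\nu}$. We have
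\[
\theta'(x)=q^{-1}x^{1/n-1}\bigl(\xi^{1/n}\pm h^{1/n}\bigr),\qquad\xi=d\,(x/X)^{n-1}.
\]
The hypothesis $\Delta\leqslant M/(4nd)$ gives $|\log(\xi/d)|\leqslant1/(4d)$ on the support of $w$, and so $|\xi-d|\leqslant1/2$.

Suppose that $h\neq d$ or that the sign is plus. By \eqref{spacing},
\[
|\theta'|\gg F:=q^{-1}M^{1/n-1}\langle h-d\rangle\max(h,d)^{1/n-1},\qquad F\Delta\gg Z\,\langle h-d\rangle^{1/n}.
\]
For $\nu\geqslant2$ we also have
\[\theta^{(\nu)}\ll q^{-1}h^{1/n}M^{1/n-\nu}\ll F\,d\,M^{1-\nu}\ll F\,\Delta^{1-\nu}.\]
By Lemma \ref{integrals}(i), all these terms together contribute
\[
\ll V\sum_hh^{1/(2n)}\bigl(Z\,\langle h-d\rangle^{1/n}\bigr)^{-K}\ll V\,d^{1/(2n)}\,Z^{-N}.
\]

It remains to consider $h=d$ with the minus sign. The coefficients $c_j$ do not depend on $\eta$, so these terms carry the factor $B_0(d)+B_1(d)$, which is given by \eqref{dual}. Those with $j<N$ form the main term. Those with $j\geqslant N$ are trivially $\ll V\,d^{1/(2n)}Z^{-N}$.
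\end{proof}

\begin{proof}[Proof of Theorem \ref{major}]
For $q\leqslant\Delta M^{1/n-1}$ put $Z=\Delta M^{1/n-1}/q$ and $\Lambda=R/q$. Then $Z\geqslant\max(1,\Lambda)$ and
\begin{equation}\label{size}
q^{-1/2}\,\Delta\,M^{1/(2n)-1/2}=M^{1/2}\Lambda^{1/2}.
\end{equation}
Since $\sum_{\nu\leqslant k+1}p_\nu^{-\delta}\ll k^{1-\delta}$, we also have
\begin{equation}\label{Dmax}
\mathcal D(p_1\cdots p_{k+1})=(n-1)^{k+O(k^{1-\delta})}.
\end{equation}

\emph{The lower bound.} Let $j=\lceil k^{1-\delta}\rceil$ and $q=p_1\cdots p_{k-j}$. Then $q\leqslant R\leqslant\Delta M^{1/n-1}$, and
\begin{equation}\label{Lambda}
\Lambda\geqslant p_{k-j+1}\cdots p_k\geqslant\exp\bigl(k^{1-\delta}\log(k/2)\bigr).
\end{equation}
Choose $X$ with $|w(X)|=1$, and apply Theorem \ref{resonance} with $d=N=1$. For every $a$ coprime to $q$, the point $a/q+\beta$ lies in $\mathfrak M$. By \eqref{size}, the error term is $\ll\mathcal D(q)M^{1/2}\Lambda^{-1/2}$.

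In the main term substitute $x=X+\Delta u$. The phase becomes a constant plus $\Lambda\,\theta(u)$, where $\theta$ satisfies the conditions of Lemma \ref{integrals}(iii). Thus the integral has modulus $\asymp\Delta M^{1/(2n)-1/2}\Lambda^{-1/2}=(qM)^{1/2}$, and we obtain
\begin{equation}\label{lower}
|S_w(a/q+\beta)|\geqslant M^{1/2}\bigl(C^{-1}\,|\Kl(-\overline a;q)|-C\,\mathcal D(q)\,\Lambda^{-1/2}\bigr).
\end{equation}
The residues of $a$ modulo the primes dividing $q$ can be chosen independently. So by \eqref{crt} and Lemma \ref{kllower} there is an $a$ with
\begin{equation}\label{gooda}
|\Kl(-\overline a;q)|\geqslant(n-1)^{k-Ck^{1-\delta}}.
\end{equation}
By \eqref{Dmax} and \eqref{Lambda}, the ratio of the second term in \eqref{lower} to the first then tends to zero as $k\to\infty$. This proves the lower bound.

\emph{The upper bound.} Let $a/q+\beta\in\mathfrak M$. Apply Theorems \ref{voronoi} and \ref{asymptotics} as in the previous proof, with $K=2n$. For $h>4^n$, the phases $\theta(x)=\beta x\pm n(hx)^{1/n}/q$ satisfy the conditions of Lemma \ref{integrals}(i) with $F=h^{1/n}M^{1/n-1}/q=Zh^{1/n}/\Delta$. These terms, together with the $O$-terms of the kernels for all $h$, contribute
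\[
\ll\mathcal D(q)\,M^{1/2}\Lambda^{1/2}\sum_hh^{1/(2n)}(Zh^{1/n})^{-2n}\ll\mathcal D(q)\,M^{1/2}\min(1,\Lambda^{1/2}).
\]
For $h\leqslant4^n$ the trivial bound is $\ll\mathcal D(q)M^{1/2}\Lambda^{1/2}$. Since $|\theta''|\asymp\Lambda/\Delta^2$, Lemma \ref{integrals}(ii) also gives $\ll\mathcal D(q)M^{1/2}$. Therefore
\begin{equation}\label{upper}
S_w(a/q+\beta)\ll M^{1/2}\,\mathcal D(q)\min\bigl(1,(R/q)^{1/2}\bigr).
\end{equation}

If $q$ has at most $k+1$ distinct prime factors, then $\mathcal D(q)\leqslant\mathcal D(p_1\cdots p_{k+1})$. If it has $k+1+\nu$ of them, with $\nu\geqslant1$, then $q>R\,k^\nu$, and so
\[
\mathcal D(q)\,(R/q)^{1/2}\leqslant\mathcal D(p_1\cdots p_{k+1})\bigl((n+C_0)/\sqrt k\,\bigr)^\nu\leqslant\mathcal D(p_1\cdots p_{k+1})
\]
for large $k$. Now \eqref{Dmax} completes the proof.
\end{proof}

The estimate \eqref{upper} does not require $R$ to be large, and it implies that $S_w\ll\Delta M^{1/(2n)-1/2}$ on $\mathfrak M$. Hence, for $\Delta\ll M^{1-1/(2n)}$, the resonance of \cite{EJV} already has the largest order possible on the major arcs.

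\section{$\Omega$-results}

Fix a smooth $W\geqslant0$ supported in $[1,2]$ with $\max W=1$.

\begin{proof}[Proof of Corollary \ref{unweighted}]
Let $\Delta'=\Delta/(4n)$ and $w(x)=W(1+(x-M)/\Delta')$. Passing from $\Delta$ to $\Delta'$ changes $\log R$ by $O(1)$. The second term in \eqref{pnt} dominates $k^{1-\delta}$, so Theorem \ref{major} gives an $\alpha$ with
\begin{equation}\label{surplus}
|S_w(\alpha)|\geqslant M^{1/2}(n-1)^{\frac{\log R}{\log\log R}+\frac{\log R}{2(\log\log R)^2}}.
\end{equation}
For any finite interval $J\subset\mathbb R_+$ containing the support of $w$, Fourier inversion gives
\[
S_w(\alpha)=\int\limits_{\mathbb R}\widehat w(\xi)\sum_{m\in J}A(m)\,e\bigl(m(\alpha+\xi)\bigr)\dd\xi,
\]
and $\int|\widehat w|=\int|\widehat W|\ll1$. Taking $J=[M,M+\Delta]$ proves the first claim, because the second term in the exponent of \eqref{surplus} absorbs all constants.

For \eqref{large}, use the same argument with $M/2$ in place of both $M$ and $\Delta$, and with $J=[1,M]$. Here $R=(M/2)^{1/n}$, so that $\log R/\log\log R\geqslant\log M/(n\log\log M)-1$.
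\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Denote the right-hand side of \eqref{large} by $F(M)$. For $L\geqslant3$, let $U_L$ be the set of $\alpha$ for which \eqref{large} holds with some integer $M\geqslant L$. This set is open. By Baire's theorem it suffices to show that it meets every open interval $I$.

Fix a prime $p$ with $4/p<|I|$. Let $M$ be a large integer and let $w$ be as in the previous proof, with $\Delta=M$. Take $q$, $a$ and $\beta$ from the lower bound in Theorem \ref{major}. For large $M$ we have $p\mid q$ and $0<\beta<1/p$.

As $a'$ runs over $a+(q/p)\mathbb Z$, the fractions $a'/q$ are spaced $1/p$ apart, and at least one of any two consecutive ones is reduced. So we can choose $a'$ coprime to $q$ with $\alpha=a'/q+\beta\in I$. Replacing $a$ by $a'$ changes only the factor at $p$ in \eqref{crt}. By Lemma \ref{kllower} that factor is $\gg_p1$. Hence \eqref{gooda} holds for $a'$, with a larger $C$, once $M$ is large in terms of $p$.

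By \eqref{lower}, the estimate \eqref{surplus} then holds for this $\alpha$, and so $|S_w(\alpha)|/F(2M)$ tends to infinity with $M$. On the other hand, partial summation gives
\[
S_w(\alpha)\ll\max_{M\leqslant x\leqslant2M}\Bigl|\sum_{m\leqslant x}A(m)\,e(m\alpha)\Bigr|.
\]
As $F$ is eventually increasing, $\alpha\in U_L$ when $M$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega}]
We use the classical device of testing the sum against its Voronoi frequencies. Let $\kappa\leqslant1/12$ be a small positive constant. Until $\kappa$ is fixed, the implied constants do not depend on it. Put
\[
T=\kappa\min\bigl(M/\Delta,\ M^{1/(n-1)}\bigr),\qquad D=T^n/M.
\]
Then $T/D\geqslant1/\kappa$. By taking $c$ small in terms of $\kappa$ we can make $D$ as large as we please. In particular $1\leqslant D\leqslant\kappa T\leqslant M$.

Write $S(x)=\sum_{x\leqslant m\leqslant x+\Delta}A(m)$. For integers $d$ with $D<d\leqslant2D$, let $g_d(x)=W(x/M)\,e(n(dx)^{1/n})$. Then
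\[
I_d:=\int S(x)\,g_d(x)\dd x=\sum_mA(m)\,w_d(m)\,e\bigl(n(dm)^{1/n}\bigr),
\]
where
\[
w_d(x)=\int\limits_0^\Delta W\Bigl(\frac{x-u}M\Bigr)\,e\Bigl(n\,d^{1/n}\bigl((x-u)^{1/n}-x^{1/n}\bigr)\Bigr)\dd u.
\]
On the support of the integrand, the phase is at most $2T\Delta/M\leqslant2\kappa$ in absolute value, and its $\nu$th derivative in $x$ is $\ll_\nu M^{-\nu}$. Thus $w_d$ is supported in $[M,3M]$, it satisfies $w_d^{(\nu)}\ll_\nu\Delta M^{-\nu}$, and
\[
\Re\int w_d(x)\,x^{1/(2n)-1/2}\dd x\gg\Delta\,M^{1/2+1/(2n)}.
\]

Apply Theorem \ref{voronoi} with $q=1$ and Theorem \ref{asymptotics} with $K=4n$. Put
\[V=\Delta\,M^{1/2+1/(2n)}D^{1/(2n)-1/2}=\Delta\,(MT/D)^{1/2}.\]
The term with $h=d$, $j=0$ and the minus sign has modulus $\gg V|A(d)|$. Since $d/h\ll\langle h-d\rangle$, the trivial bound for a term with index $h$ is $\ll V|A(h)|\langle h-d\rangle^{1/2}$. In every other term we save a factor $\kappa\,\langle h-d\rangle^{-3}$ on this bound:
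\begin{enumerate}
\item The terms with $h=d$, $j\geqslant1$ and the minus sign contain the factor $(dx)^{-j/n}\leqslant1/T\leqslant\kappa$.
\item The $O$-term of the kernel is $\ll(hM)^{-4}\ll\kappa\,\langle h-d\rangle^{-3}$.
\item The remaining phases are $n(d^{1/n}\pm h^{1/n})x^{1/n}$. By \eqref{spacing}, Lemma \ref{integrals}(i) applies to them with $FU\gg(T/D)\langle h-d\rangle^{1/n}$.
\end{enumerate}
Consequently
\[
|A(d)|\ll\frac{|I_d|}V+\kappa\sum_h\frac{|A(h)|}{\langle h-d\rangle^2}.
\]
By the Cauchy--Schwarz inequality and \eqref{rs},
\[
\sum_{D<d\leqslant2D}\Bigl(\sum_h\frac{|A(h)|}{\langle h-d\rangle^2}\Bigr)^2\ll\sum_{h\leqslant4D}|A(h)|^2+D\sum_{h>4D}\frac{|A(h)|^2}{h^2}\ll D,
\]
whereas $\sum_{D<d\leqslant2D}|A(d)|^2\gg D$. Fixing $\kappa$ small enough, we conclude that
\[
\sum_{D<d\leqslant2D}|I_d|^2\gg V^2D=\Delta^2MT.
\]

Finally, Lemma \ref{integrals}(i) and \eqref{spacing} give $\int g_d\,\overline{g_{d'}}\ll M\langle d-d'\rangle^{-2}$. The Gram matrix of the functions $g_d$ therefore has operator norm $\ll M$, and so
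\[
\sum_{D<d\leqslant2D}|I_d|^2\ll M\int\limits_M^{2M}|S(x)|^2\dd x.
\]
Hence the mean square in the theorem is $\gg\Delta^2T/M$, as required.
\end{proof}

\end{document}
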